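\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,cite}
\usepackage[title]{appendix}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\allowdisplaybreaks

\title{An Elementary Derivation of the Secure Degrees of Freedom
of One-hop Networks with No Eavesdropper CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee, Xie and Ulukus gave the sum secure degrees of freedom (s.d.o.f.) of
three Gaussian networks whose transmitters do not know the eavesdropper's
channel: $\frac{M}{M+1}$ for the wiretap channel with $M$ helpers,
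$\frac{K-1}{K}$ for the $K$-user multiple access wiretap channel, and
$\frac{K-1}{2}$ for the $K$-user interference channel with an external
eavesdropper. We give a short, self-contained proof of all three values, for
fixed and for fading channel gains. One scheme achieves all of them, and a union
bound replaces Diophantine approximation in its analysis. One inequality
underlies all the converses. It comes from running $K$ independent copies of a
code and observing that a weighted sum of $K$ legitimate outputs is also a sum of
$K$ eavesdropper outputs. The argument needs no deterministic channel model, and
it applies to fixed gains, which lie outside the hypotheses of the aligned image
sets bound used in the original proof.
\end{abstract}

\section{Introduction}

An eavesdropper that only listens does not report its channel, so secure codes
often have to be designed without channel state information at the transmitters
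(CSIT) for that link. Reference \cite{mxu} quantifies the cost of this at high
signal-to-noise ratio. With $M$ helpers the secure degrees of freedom (s.d.o.f.)
are $\frac{M}{M+1}$. With $K$ users the sum s.d.o.f.~is $\frac{K-1}{K}$ on the
multiple access wiretap channel and $\frac{K-1}{2}$ on the interference channel.
The purpose of this paper is to prove these results more simply.

The achievability proof in \cite{mxu} consists of four schemes. The two for fixed
gains rest on Khintchine--Groshev type theorems, and the two for fading gains on
rank computations for precoding matrices. We use one scheme. It keeps the
constellation fixed as the power grows, and superimposes more and more layers
with randomly chosen weights. The minimum distance then follows from a union
bound. For the interference channel, all transmitters share one set of monomials,
in place of the $K+1$ different families of \cite{mxu}.

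The converse in \cite{mxu} passes to an integer-valued deterministic channel,
adapts the secrecy penalty and role of a helper lemmas of \cite{xu_onehop} to it,
and then invokes the aligned image sets bound of \cite{dj}. Our converse is
easiest to see for the multiple access channel with two users. Run the code twice
independently, obtaining outputs $Y$ and $Y'$. Ignoring noise,
\begin{align}
Y+\rho Y'=(h_1X_1+\rho h_2X_2')+(\rho h_1X_1'+h_2X_2).
\end{align}
The two brackets are independent, and each is the output of a possible
eavesdropper. Hence $Y+\rho Y'$ reveals nothing about the messages. Of the two
dimensions in $(Y,Y')$ only one is useful, and it must carry two full sets of
messages, so the sum s.d.o.f.~is at most $\frac12$. With $K$ copies, $K-1$
dimensions are useful. They carry $K$ sets of messages in the multiple access
channel and two sets in the interference channel. This gives $\frac{K-1}{K}$ and
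$\frac{K-1}{2}$.

For fixed gains, the only further step is a choice of the weights $\rho$. For
fading gains we also need a comparison of output entropies, which we prove
directly on the Gaussian channel.

\subsection{Related Work}

Wiretap coding originates in \cite{wyner,ck}. With eavesdropper CSIT, the sum
s.d.o.f.~of the three networks are $\frac{M}{M+1}$,
$\frac{K(K-1)}{K(K-1)+1}$ and $\frac{K(K-1)}{2K-1}$ \cite{xu_onehop,xu_ic}.
Without it, \cite{kglp} achieves $\frac{K-2}{2}$ on the fading interference
channel. Our scheme follows the blind cooperative jamming principle of
\cite{xu_blind,mxu}: the jamming signals align at the legitimate receivers and
fill the signal space of the eavesdropper. Alignment along monomials in the gains
is due to \cite{cj,mgmk}. Layered inputs with geometric weights appear in
\cite{wsv,sb}, where the analysis uses Diophantine approximation and Hochman's
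theorem on self-similar measures, respectively. Independent weights make both
tools unnecessary.

Replication of users is used for outer bounds, without secrecy, in \cite{ysj}.
Summing an array of independent copies along its rows, columns and diagonals is a
device from entropic sumset theory; see \cite{ggmt}. Our entropy comparison,
Lemma~\ref{lem:entropy}, is a Gaussian form of the inequality of Davoodi and
Jafar \cite{dj}, and it uses their estimate of the probability that two codewords
align. We replace their discretization, functional dependence and image set steps
by the inequalities of Jensen and Gibbs, in the spirit of Kaufman's proof of the
projection theorem \cite{kaufman}.

The bound of \cite{dj} assumes that the unknown gains have a bounded joint
density over time, which is false when they are fixed. Reference \cite{mxu}
applies the bound without distinguishing the two cases, and
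\cite[Remark~1]{lzk} notes that it does not seem to extend immediately to fixed
gains. We know of no earlier complete proof of the fixed-gain converses for the
multiple access and interference channels.

\section{System Model and Definitions}

All three networks have $K\ge2$ transmitters. At time $t$, legitimate receiver
$k$ and the eavesdropper observe
\begin{align}
Y_k(t)=\sum_{i=1}^K h_{ik}(t)X_i(t)+N_k(t),\qquad
Z(t)=\sum_{i=1}^K g_i(t)X_i(t)+N_Z(t),
\end{align}
where the noises are independent standard Gaussians and $E[X_i(t)^2]\le P$. The
gains are drawn independently from one density $f$ with bounded support. After
rescaling $P$ we may take the support inside $[-1,1]$. We do not assume that $f$
is bounded. \emph{Fading} gains are redrawn in every time slot, and \emph{fixed}
gains are drawn once. The receivers and the eavesdropper know the collection
$\Omega$ of all gains. The transmitters know only $f$ and the collection $\cH$ of
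legitimate gains. Messages are independent and uniform, and each encoder has its
own private randomness. Logarithms are natural.

\subsection{The Three Networks}

In the \emph{multiple access wiretap channel}, transmitter $i$ has a message
$W_i$, and a single receiver with gains $h_i=h_{i1}$ decodes
$W_1^K=(W_1,\ldots,W_K)$. The \emph{wiretap channel with $M$ helpers} is the
special case in which $K=M+1$ and $W_2,\ldots,W_K$ are constants. In the
\emph{interference channel with an external eavesdropper} there are $K$
receivers, and receiver $k$ decodes $W_k$.

\subsection{Secure Degrees of Freedom}

Consider a family of codes, one for each power $P$ and block length $n$, with
rates $R_i(P)$ and with error probabilities that vanish as $n\to\infty$. For
fading gains, the family is secure if $I(W_1^K;Z^n,\Omega)=o(n)$ for each $P$.

For fixed gains, all statements are made realization by realization. We fix $\cH$
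and choose the codes without knowledge of $g=(g_1,\ldots,g_K)$. The family is
secure if for almost every $g$ there is a $P_0(g)$ such that, on the channel with
these gains,
\begin{align}
I(W_1^K;Z^n)=o(n)\quad\text{for each } P\ge P_0(g).\label{eq:secure}
\end{align}
This makes precise the almost sure statements of \cite{mxu}, whose fixed-gain
schemes are also analyzed for each realization as $P\to\infty$. Averaging the
leakage over a fixed $g$ at finite $P$ would instead force all rates to be zero;
see Appendix~\ref{a:average}.

In both cases, the sum s.d.o.f.~$d_s$ is the supremum over secure families of
$\lim_{P\to\infty}\sum_iR_i(P)/(\frac12\log P)$.

\section{Main Results and Discussion}

We prove the following statements, which are Theorems~1--3 of \cite{mxu}. Each
holds for fading gains, and for fixed gains for almost every $\cH$.

\begin{Theo}\label{th:wt}
Without eavesdropper CSIT, the wiretap channel with $M$ helpers has
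\begin{align}
d_s=\frac{M}{M+1}.
\end{align}
\end{Theo}

\begin{Theo}\label{th:mac}
Without eavesdropper CSIT, the $K$-user multiple access wiretap channel has
\begin{align}
d_s=\frac{K-1}{K}.
\end{align}
\end{Theo}

\begin{Theo}\label{th:ic}
Without eavesdropper CSIT, the $K$-user interference channel with an external
eavesdropper has
\begin{align}
d_s=\frac{K-1}{2}.
\end{align}
\end{Theo}

A code for $K-1$ helpers is also a multiple access code. It therefore suffices to
prove the lower bounds in Theorems~\ref{th:wt} and \ref{th:ic} and the upper
bounds in Theorems~\ref{th:mac} and \ref{th:ic}. We use only basic information
inequalities and textbook measure theory.

Our codes satisfy a peak power constraint, use only the current legitimate gains,
and have leakage that tends to zero without normalization by $n$. We do not treat
two supplementary results of \cite{mxu}, namely its lower bound for partial
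eavesdropper CSIT and its remark on confidentiality at unintended receivers.

\section{Proofs of Theorems~\ref{th:wt}, \ref{th:mac} and \ref{th:ic}}

\subsection{A Common Achievable Scheme}

We first reduce achievability to counting monomials. A monomial is a formal
product of nonnegative powers of the legitimate gains. In a channel input it is
evaluated at the current gains, so its value lies in $[-1,1]$. Transmitter $i$ is
given two disjoint finite sets of monomials, $\cV_i$ for its message and $\cU_i$
for jamming. Let $\cT_i=\cV_i\cup\cU_i$ and $J=\sum_i|\cU_i|$. We call user $k$
\emph{active} if $\cV_k\ne\emptyset$.

\begin{Lem}\label{lem:scheme}
Let $D\ge J$ be an integer. Suppose that each active user $k$ has $|\cV_k|>D-J$
and satisfies the following conditions:
\begin{enumerate}
\item[(i)] the set $\bigcup_i h_{ik}\cT_i$ has at most $D$ elements;
\item[(ii)] the set $h_{kk}\cV_k$ is disjoint from $h_{ik}\cT_i$ for every
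$i\ne k$.
\end{enumerate}
Then, for fading gains and almost surely for fixed gains,
\begin{align}
d_s\ge\sum_{k\ \mathrm{active}}\frac{|\cV_k|+J-D}{D}.
\end{align}
\end{Lem}

The proof uses two auxiliary lemmas. The first takes the place of the
Khintchine--Groshev theorem.

\begin{Lem}\label{lem:sep}
Let $\mathcal A$ be a set of at most $B$ real numbers, and let $c_1,c_2,\ldots$
be i.i.d.~uniform on $[0,1]$. Almost surely, for all large $L$, every nonzero
$x\in\mathcal A^L$ satisfies $|\sum_{l=1}^Lc_lx_l|\ge(2B)^{-L}$.
\end{Lem}

\begin{proof}
Let $\alpha$ be the smallest absolute value of a nonzero element of $\mathcal A$.
Given $x\ne0$, choose $l$ with $x_l\neq0$ and condition on all weights except
$c_l$. This shows that the inequality fails for $x$ with probability at most
$2(2B)^{-L}/\alpha$. It thus fails for some $x$ with probability at most
$2^{1-L}/\alpha$, and the Borel--Cantelli lemma applies.
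\end{proof}

The second is the standard random coding bound for wiretap codes
\cite{gallager,hayashi}. Its proof is recalled in Appendix~\ref{a:code}.

\begin{Lem}\label{lem:code}
Let $V$ be uniform on a finite set, and let $Y$ and $Z$ be outputs of memoryless
channels with input $V$. Draw codewords $V^n(w,s)$, $w\le\lceil e^{nR}\rceil$,
$s\le\lceil e^{nR'}\rceil$, with i.i.d.~uniform entries, and send a uniform
message $W$ using a uniformly chosen $s$. If $R+R'<I(V;Y)$, the expected error
probability decays exponentially in $n$. If $R'>I(V;Z)$, so does the expected
leakage $I(W;Z^n)$.
\end{Lem}

We now prove Lemma~\ref{lem:scheme}. Fix a large integer $Q$, put $B=(2KQ)^D$,
and let $L$ be the largest integer with $(3B)^{2L}\le P$. Transmitter $i$ sends
\begin{align}
X_i=\frac{(3B)^L}{LQD}\sum_{l=1}^Lc_l\sum_{\mu\in\cT_i}b_{il\mu}\,\mu,
\end{align}
where the symbols $b_{il\mu}$ are independent and uniform on $\{0,\ldots,Q-1\}$.
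Since $|\cT_i|\le D$ by (i), we have $X_i^2\le P$. Let $V_i$ collect the symbols
of transmitter $i$ with $\mu\in\cV_i$, let $V=(V_1,\ldots,V_K)$, and let $U$
collect all the jamming symbols.

An active user's receiver observes $\frac{(3B)^L}{LQD}\sum_lc_ly_l$ plus noise.
By (i), each layer $y_l$ is a combination of at most $D$ given monomials with
integer coefficients in $[0,KQ)$. The difference of two possible layers therefore
takes at most $B$ values. Once the contribution of $V$ is subtracted, the
eavesdropper's observation has the same form, with the $J\le D$ distinct
monomials $g_i\mu$, $\mu\in\cU_i$.

By Lemma~\ref{lem:sep} and Fubini's theorem, we can fix one sequence $(c_l)$ for
which the conclusion of that lemma holds for all these difference sets, for
almost every realization of the gains. For large $L$, distinct layer sequences
then give noiseless outputs at distance at least $(3/2)^L/(LQD)$, which tends to
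infinity. The layers can thus be recovered with vanishing error probability.

A nonzero polynomial vanishes only on a null set, so for almost all gains each
layer determines its integer coefficients. At receiver $k$ these coefficients
include the symbols in $V_k$, by (ii). At the eavesdropper they are the symbols
in $U$. Fano's inequality gives, for almost all gains,
\begin{align}
\frac1L I(V_k;Y_k)\to|\cV_k|\log Q,\qquad
\frac1L I(U;Z|V)\to J\log Q.\label{eq:limits}
\end{align}
Moreover, $I(V;Z)=I(U,V;Z)-I(U;Z|V)$, and $I(U,V;Z)\le L\log(3B)+O(1)$ because
$|X_i|\le(3B)^L$. We choose
\begin{align}
R'=L\big(\log(3B)-J\log Q+1\big),\qquad R_k=L\big(|\cV_k|\log Q-1\big)-R'.
\end{align}
Writing $V_{-k}=(V_i)_{i\neq k}$, we obtain for all large $L$
\begin{align}
R_k+R'<I(V_k;Y_k),\qquad R'>I(V;Z)\ge I(V_k;Z,V_{-k}).\label{eq:rates}
\end{align}

Each active user now draws its own codebook $\mathcal C_k$ as in
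Lemma~\ref{lem:code}, with rates $R_k$ and $R'$. The jamming symbols are drawn
afresh in every slot. By the chain rule and the independence of the users,
\begin{align}
I(W_1^K;Z^n|\mathcal C_1^K)\le
\sum_{k\ \mathrm{active}} I(W_k;Z^n,V_{-k}^n|\mathcal C_k).
\end{align}
When the other codebooks are averaged out, $V_{-k}^n$ is i.i.d., so the channels
from $V_k$ to $Y_k$ and to $(Z,V_{-k})$ are memoryless. By Lemma~\ref{lem:code},
the expected error probabilities and the expected total leakage decay
exponentially in $n$ whenever \eqref{eq:rates} holds. Since
$\log(3B)=D\log Q+O(1)$,
\begin{align}
\lim_{Q\to\infty}\lim_{P\to\infty}\frac{R_k}{\frac12\log P}
=\frac{|\cV_k|+J-D}{D}.
\end{align}
It remains to select the codebooks.

\subsubsection{Fixed Channel Gains}

For almost every $\cH$, the first inequality in \eqref{eq:rates} holds for all
large $L$; for smaller $L$ we use rate zero. The second holds for almost every
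$g$ and all $L\ge L_0(g)$. Draw codebooks for all the countably many pairs
$(L,n)$. For each such $g$ and $L$, the expected errors and leakage are summable
in $n$, so the errors and leakage tend to zero with probability one. By Fubini's
theorem, one realization of the codebooks is reliable and satisfies
\eqref{eq:secure} for almost every $g$.

\subsubsection{Fading Channel Gains}

Regard the gains of a slot as part of each output in that slot. The mutual
informations are then averaged over the gains, and \eqref{eq:limits} remains true
by bounded convergence. Hence \eqref{eq:rates} holds for all large $L$, and some
choice of codebooks makes the errors and the leakage vanish. This proves
Lemma~\ref{lem:scheme}.

\subsection{Achievability for the Wiretap Channel with Helpers}

Let $K=M+1$ and $\pi=h_1h_2\cdots h_K$. Take $\cU_i=\{\pi/h_i\}$ for every $i$,
and let user $1$ be the only active user, with $\cV_1=\{\pi,\pi^2,\ldots,\pi^M\}$.
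All jamming reaches the receiver along $\pi$, and the message arrives along the
$M$ other monomials $h_1\pi,\ldots,h_1\pi^M$. Lemma~\ref{lem:scheme} with
$D=J=M+1$ gives $d_s\ge\frac{M}{M+1}$.

\subsection{Achievability for the Interference Channel}

Let $m$ be a large integer, and define the set of $K+1$ exponents
\begin{align}
\mathcal E=\{0,1\}\cup\{2,4,\ldots,2K-2\}.
\end{align}
Let $\cT$ consist of all monomials in which every direct gain has its exponent in
$\mathcal E$ and every cross gain has its exponent in $\{0,\ldots,m-1\}$. Each
transmitter uses $\cT_i=\cT$. It jams on the monomials in which $h_{ii}$ has
exponent $0$ or $1$, and sends its message on the rest. With
$\tau_m=(K+1)^{K-1}m^{K(K-1)}$, this gives
\begin{align}
|\cV_i|=(K-1)\tau_m,\qquad J=2K\tau_m.
\end{align}

At receiver $k$, the exponent of $h_{kk}$ lies in $\{0,\ldots,2K-1\}$, those of
the other direct gains lie in $\mathcal E$, and those of the cross gains lie in
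$\{0,\ldots,m\}$. So (i) holds with $D=2K\tau_{m+1}$. The exponent of $h_{kk}$
lies in $\{3,5,\ldots,2K-1\}$ for the desired message, and in $\mathcal E$ for
every signal from another transmitter. So (ii) holds. As $m\to\infty$ we have
$\tau_m/\tau_{m+1}\to1$, and Lemma~\ref{lem:scheme} gives
$d_s\ge K\cdot\frac{K-1}{2K}=\frac{K-1}{2}$.

\subsection{Converse for the Multiple Access and Interference Channels}

Boldface letters denote signals over $n$ slots. Gains and weights multiply them
slot by slot, and user indices are taken modulo $K$. For an array $a=(a_i(t))$
with entries in $[-1,1]$ and for $\bX=(\bX_1,\ldots,\bX_K)$, define
\begin{align}
a\cdot\bX=\sum_{i=1}^Ka_i\bX_i,\qquad \bZ_a=a\cdot\bX+\bN,\qquad
\ell(a)=I(W_1^K;\bZ_a),
\end{align}
where $\bN$ is independent standard Gaussian noise. Thus $\ell(a)$ is the leakage
to an eavesdropper with gains $a$.

To treat the two networks together, we give the multiple access channel $K$
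identical receivers by setting $h_{ik}=h_i$. We then put
\begin{align}
(\beta,\cI)=\begin{cases}
\big(K,\ I(W_1^K;\bY_1)\big)&\text{for the multiple access channel},\\[2pt]
\big(2,\ \sum_kI(W_k;\bY_k)\big)&\text{for the interference channel}.
\end{cases}
\end{align}
Our goal is to show that $\beta d_s\le K-1$.

We will use the fact that a bounded attenuation costs only $O(n)$ nats. If
$\epsilon\le|b(t)|\le1$ and $\mathbf U$ has finite power, then
\begin{align}
I(W;b\mathbf U+\bN)\ge I(W;\mathbf U+\bN)-n\log(1/\epsilon).\label{eq:scale}
\end{align}
Indeed, let $\mathbf F=\mathbf U+\bN$ and realize the attenuated output as
$\mathbf F'=b\mathbf F+\sqrt{1-b^2}\,\bN'$. The loss is
$I(W;\mathbf F|\mathbf F')\le I(\mathbf U;\mathbf F|\mathbf F')
=h(\mathbf F)-h(\mathbf F')\le h(\mathbf F)-h(b\mathbf F)\le n\log(1/\epsilon)$.

\subsubsection{An Upper Bound on the Sum Rate}

\begin{Lem}\label{lem:copies}
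Let the pairs $(W_i,\bX_i)$ be independent, with inputs of finite power, and let
the legitimate gains be deterministic with $\epsilon\le|h_{ik}(t)|\le1$. For any
weights $\rho_k(t)\in[\frac12,1]$, define the arrays
\begin{align}
a^{(j)}_i(t)=\rho_{i+j}(t)\,h_{i,i+j}(t),\qquad j=0,\ldots,K-1.\label{eq:arrays}
\end{align}
Then, with a constant $C$ that depends only on $K$ and $\epsilon$,
\begin{align}
\beta\,\cI\le\sum_{k=2}^KI(\bX;\bY_k)+\sum_{j=0}^{K-1}\ell(a^{(j)})+Cn.
\label{eq:main}
\end{align}
\end{Lem}

\begin{proof}
Take $K^2$ independent pairs $(W_{ik},\bX_{ik})$, where $(W_{ik},\bX_{ik})$ is a
copy of $(W_i,\bX_i)$. Column $k$ of this array is one run of the code, which we
send to receiver $k$. With independent standard noises, let
\begin{align}
\tilde\bY_k=\sum_{i=1}^Kh_{ik}\bX_{ik}+\bN_k,\qquad
\bS=\sum_{k=1}^K\rho_k\tilde\bY_k+\bN,
\end{align}
and write $\tilde\bY=(\tilde\bY_1,\ldots,\tilde\bY_K)$. Let $A$ be the whole
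array, $A_j=(W_{i,i+j},\bX_{i,i+j})_{i=1}^K$ its $j$th diagonal, and $\bar W_j$
the messages on that diagonal. We bound
\begin{align}
\Gamma=\sum_{j=0}^{K-1}I(\bar W_j;\tilde\bY|A_{<j}),\qquad
A_{<j}=(A_0,\ldots,A_{j-1}),
\end{align}
from above and from below.

\emph{Upper bound.} Each diagonal is also one run of the code. Given all the
other diagonals, $\bS$ reduces to $\sum_ia_i^{(j)}\bX_{i,i+j}+\bN$ plus further
independent noise. The diagonals are independent, so
\begin{align}
I(\bar W_j;\bS|A_{<j})\le I\big(\bar W_j;\bS\,\big|\,(A_r)_{r\ne j}\big)
\le\ell(a^{(j)}).
\end{align}
The $j$th term of $\Gamma$ is therefore at most
$\ell(a^{(j)})+I(A_j;\tilde\bY|\bS,A_{<j})$. Summing over $j$ and using the
Markov chain $A\to\tilde\bY\to\bS$,
\begin{align}
\Gamma-\sum_j\ell(a^{(j)})\le I(A;\tilde\bY|\bS)
=\sum_{k=1}^KI(\bX;\bY_k)-I(A;\bS).\label{eq:upper}
\end{align}
Since $\bS$ is the sum of $\rho_1\tilde\bY_1$ and an independent vector,
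\begin{align}
I(A;\bS)\ge h(\rho_1\tilde\bY_1)-\frac n2\log\big(2\pi e(K+1)\big)
\ge I(\bX;\bY_1)-n\log\big(2\sqrt{K+1}\big).\label{eq:onedim}
\end{align}

\emph{Lower bound for the multiple access channel.} As $\bar W_j$ is independent
of $A_{<j}$,
\begin{align}
\Gamma\ge\sum_jI(\bar W_j;\tilde\bY|\bar W_0,\ldots,\bar W_{j-1})
=I(\bar W_0,\ldots,\bar W_{K-1};\tilde\bY)=K\cI.
\end{align}

\emph{Lower bound for the interference channel.} We keep two terms of $\Gamma$.
The term $j=0$ equals $\sum_kI(W_{kk};\tilde\bY_k)=\cI$. In the term $j=K-1$ all
other diagonals are given, so each column has one unknown input. By
\eqref{eq:scale}, this term is
\begin{align}
\sum_iI(W_i;h_{i,i-1}\bX_i+\bN)\ge\sum_iI(W_i;\bX_i+\bN)-Kn\log(1/\epsilon).
\end{align}
The last sum is at least $\cI$, because $\bY_i$ is a stochastically degraded
version of $\bX_i+\bN$.

In both cases $\Gamma\ge\beta\cI-Kn\log(1/\epsilon)$. Together with
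\eqref{eq:upper} and \eqref{eq:onedim}, this proves \eqref{eq:main}.
\end{proof}

Fano's inequality gives $\cI\ge n\sum_iR_i-o(n)$, and the power constraint gives
$I(\bX;\bY_k)\le\frac n2\log(1+K^2P)$. It remains to choose the weights so that
the leakage terms in \eqref{eq:main} are negligible.

\subsubsection{Fixed Channel Gains}

Here we use that the legitimate and eavesdropper gains share the density $f$. Let
$\Sigma=\{x:f(x)>0\}$. Almost surely, every $h_{ik}$ is nonzero and is a Lebesgue
density point of $\Sigma$. For such $\cH$, the set
\begin{align}
\{\rho\in[\tfrac12,1]:\ \rho h_{ik}\in\Sigma\text{ for all }i,k\}
\end{align}
has positive measure, since it fills a fraction $1-o(1)$ of $[1-\eta,1]$ as
$\eta\to0$. Draw $\rho_1,\ldots,\rho_K$ independently and uniformly from this
set, and keep them constant in time. Each $a^{(j)}$ then has a density and takes
values in $\Sigma^K$. It therefore almost surely avoids the null set of
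eavesdropper gains for which \eqref{eq:secure} fails.

Fix weights for which all $K$ arrays avoid that set. For all large $P$ we have
$\ell(a^{(j)})=o(n)$ for every $j$. Lemma~\ref{lem:copies} with
$\epsilon=\min_{i,k}|h_{ik}|$ gives
\begin{align}
\beta\sum_iR_i\le\frac{K-1}{2}\log(1+K^2P)+C,
\end{align}
and hence $\beta d_s\le K-1$.

\subsubsection{Bounding the Difference of Entropies}

For fading gains we will draw new weights in every slot. The arrays
\eqref{eq:arrays} then need not have the distribution of the true eavesdropper
gains. The next lemma shows that this does not matter. Call a random array
\emph{$F$-spread} if it is independent of the messages, inputs and noise, and its
entries are independent, lie in $[-1,1]$, and have densities at most $F$.

\begin{Lem}\label{lem:entropy}
Let $\bX$ have any distribution of finite power, let $P\ge3$, and let $G$ be
$F$-spread. For every deterministic array $a$ with entries in $[-1,1]$,
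\begin{align}
h(\bZ_a)\le h(\bZ_G|G)+\Lambda,\qquad
\Lambda=n\log\log P+C\big(n+E\|\bX\|^2/P\big),\label{eq:entropy}
\end{align}
where $C$ depends only on $K$ and $F$. Consequently, if $G'$ is also $F$-spread,
\begin{align}
E\,\ell(G')\le E\,\ell(G)+2\Lambda.\label{eq:transfer}
\end{align}
\end{Lem}

\begin{proof}
Let $\bX'$ be an independent copy of $\bX$, let $\varphi$ be the standard
Gaussian density on $\mathbb R^n$, and put
\begin{align}
\kappa(u)=\prod_{t=1}^n\frac1{1+|u(t)|},\qquad
q(z)=E\,\kappa(z-a\cdot\bX').
\end{align}
For a deterministic input difference $\Delta$, the expectation
$E\,\varphi(G\cdot\Delta+\bN)$ is a product over $t$. In the $t$th factor,
integrate first over the $G_i(t)$ for which $|\Delta_i(t)|$ is largest. Since
$|(a\cdot\Delta)(t)|\le K\max_i|\Delta_i(t)|$, that factor is at most
\begin{align}
\min\Big\{1,\frac{F}{\max_i|\Delta_i(t)|}\Big\}
\le\frac{1+KF}{1+|(a\cdot\Delta)(t)|}.
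\end{align}
Given $G$, the density of $\bZ_G$ at $z$ is $E_{\bX'}\varphi(z-G\cdot\bX')$.
Jensen's inequality in $(G,\bN)$ therefore gives
\begin{align}
-h(\bZ_G|G)&\le E_{\bX}\log E_{\bX',G,\bN}\,
\varphi\big(G\cdot(\bX-\bX')+\bN\big)\\
&\le E\log q(a\cdot\bX)+n\log(1+KF)\\
&\le E\log q(\bZ_a)+n+n\log(1+KF).\label{eq:jensen}
\end{align}
The last step uses $\kappa(u+v)\ge\kappa(u)\kappa(v)$ and
$E\log\kappa(\bN)\ge-n$. Next, Gibbs' inequality for the function
$q(z)e^{-\|z\|^2/P}$ gives
\begin{align}
h(\bZ_a)+E\log q(\bZ_a)-\frac{E\|\bZ_a\|^2}{P}
&\le\log\int q(z)e^{-\|z\|^2/P}dz\\
&\le n\log\big(2\log(1+\sqrt P)+\sqrt\pi\big).\label{eq:gibbs}
\end{align}
Here we bounded each scalar integral $\int e^{-z^2/P}(1+|z-b|)^{-1}dz$ by
splitting it at $|z-b|=\sqrt P$. Adding \eqref{eq:jensen} and \eqref{eq:gibbs},
and using $E\|\bZ_a\|^2\le n+KE\|\bX\|^2$, we get \eqref{eq:entropy}.

Averaging \eqref{eq:entropy} over $a=G'$ gives
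$h(\bZ_{G'}|G')\le h(\bZ_G|G)+\Lambda$. Now exchange $G$ and $G'$ and condition
on the messages. As $\Lambda$ is affine in $E\|\bX\|^2$, we get
$h(\bZ_G|G,W_1^K)\le h(\bZ_{G'}|G',W_1^K)+\Lambda$. The sum of these two
inequalities is \eqref{eq:transfer}.
\end{proof}

\subsubsection{Fading Channel Gains}

We first discard the few slots in which a gain is very small or $f$ is very
large. Let $\Sigma_\epsilon=\{x:|x|\ge\epsilon,\ f(x)\le1/\epsilon\}$, and let
$T$ be the set of slots in which all gains lie in $\Sigma_\epsilon$. The
probability $\delta$ that a slot is outside $T$ tends to zero with $\epsilon$. We
take $\epsilon$ so small that $\delta\le\frac12$.

Deleting the slots outside $T$ cannot increase the leakage. Given $t\notin T$,
the received signal power at time $t$ is at most $K^2P/\delta$. The deletion
therefore reduces the mutual information at each legitimate receiver, conditioned
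on $\Omega$, by at most
\begin{align}
\frac{n\delta}{2}\log\Big(1+\frac{K^2P}{\delta}\Big)
\le\frac{n\delta}{2}\log P+O(n).
\end{align}

Now condition on $(\cH,T)$ and restrict all signals to $T$. The pairs
$(W_i,\bX_i)$ are independent, because the encoders do not see the eavesdropper
gains. The array $G$ of true eavesdropper gains is $(2/\epsilon)$-spread. Draw
the $\rho_k(t)$ independently and uniformly from $[\frac12,1]$. Then each array
$a^{(j)}$ in \eqref{eq:arrays} is also $(2/\epsilon)$-spread.

We average \eqref{eq:main} over the weights, apply \eqref{eq:transfer} to each
leakage term, and then average over $(\cH,T)$. The overall average of $\ell(G)$
is $o(n)$ by secrecy, and that of $\|\bX\|^2$ is at most $KnP$. Dividing by $n$
and letting $n\to\infty$,
\begin{align}
\beta\sum_iR_i\le(K-1+\beta K\delta)\,\frac12\log P+2K\log\log P+O(1),
\end{align}
where the last term depends only on $K$ and $\epsilon$. Letting $P\to\infty$ and
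then $\epsilon\to0$ gives $\beta d_s\le K-1$. Theorems~\ref{th:wt}, \ref{th:mac}
and \ref{th:ic} are proved.

\section{Conclusions}

We derived the sum s.d.o.f.~of the three networks of \cite{mxu}, for fixed and
fading gains, from one scheme and one converse inequality. The converse explains
why the multiple access and interference values share the numerator $K-1$: among
$K$ independent outputs, secrecy makes one linear combination useless. For fixed
gains our argument uses the assumption that all gains have the same density. We
leave open the fixed-gain converse for the different model in which the
eavesdropper gains have a density unrelated to that of the legitimate gains.

\begin{appendices}

\section{Proof of Lemma~\ref{lem:code}}\label{a:code}

Let $M_1=\lceil e^{nR}\rceil$, $M_2=\lceil e^{nR'}\rceil$ and $0<\lambda\le1$.
Write $\imath(v;y)=\log\frac{dP_{Y|V=v}}{dP_Y}(y)$, and similarly for $Z$ and for
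blocks. By Markov's inequality, an independent codeword is at least as likely as
the transmitted one with probability at most $e^{-\imath(V^n;Y^n)}$. The expected
error probability of maximum likelihood decoding is thus at most
\begin{align}
E\min\big\{1,M_1M_2e^{-\imath(V^n;Y^n)}\big\}
\le(M_1M_2)^\lambda\big(Ee^{-\lambda\imath(V;Y)}\big)^n.
\end{align}
The leakage is at most the average divergence of the law of $Z^n$ given $W$ from
$P_Z^n$. Its expectation is therefore at most
\begin{align}
E\log\Big(\frac1{M_2}\sum_se^{\imath(V^n(W,s);Z^n)}\Big)
\le E\log\Big(1+\frac{e^{\imath(V^n;Z^n)}}{M_2}\Big)
\le\frac{\big(Ee^{\lambda\imath(V;Z)}\big)^n}{\lambda M_2^\lambda},
\end{align}
by Jensen's inequality over the codewords that were not sent and by
$\log(1+x)\le x^\lambda/\lambda$. For either output, $\imath$ is bounded above
and $Ee^{-\imath}\le1$, so
$\log Ee^{\pm\lambda\imath}=\pm\lambda E\imath+o(\lambda)$. Both bounds decay
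exponentially when $\lambda$ is small.

\section{The Secrecy Criterion for Fixed Gains}\label{a:average}

This appendix explains the form of \eqref{eq:secure} and is not used in the
proofs. Fix $P$, and suppose that receiver $k$ decodes at a rate $R>0$. Let
$|g_i-h_{ik}|\le\eta$ for all $i$, and put
$\mathbf E=\sum_i(h_{ik}-g_i)\bX_i+\sqrt\eta\,\bN'$. Then $\bZ_g+\mathbf E$ is
the output of receiver $k$ with noise variance $1+\eta$. By Fano's inequality and
\eqref{eq:scale},
\begin{align}
nR-o(n)-\frac n2\log(1+\eta)\le I(W_1^K;\bZ_g+\mathbf E)
\le\ell(g)+\frac n2\log(1+\eta K^2P).
\end{align}
For small $\eta$ this gives $\ell(g)\ge nR/2-o(n)$. For almost every $\cH$, such
$g$ have positive probability. The leakage averaged over $g$ at a fixed $P$ can
therefore be $o(n)$ only at rate zero.

\end{appendices}

\end{document}
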